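\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bU}{{\mathbb U}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\lr}{\longrightarrow}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\OSp}{{\rm OSp}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title[The orthosymplectic second fundamental theorem]{A short proof of the second fundamental theorem of invariant theory for the orthosymplectic supergroup}
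\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lehrer and Zhang determined all linear relations among the invariants of the orthosymplectic supergroup which are attached to Brauer diagrams. Their proof passes to the general linear supergroup by means of algebraic supergeometry. We show that this passage can be made with the Leibniz rule alone: under the general linear Lie superalgebra, a tensor power of the form generates every tensor with the same permutation symmetry. The result is a short proof of their theorem by linear algebra over $\C$. It uses no supergeometry and no first fundamental theorem, and its only external inputs are Maschke's theorem and Pieri's rule for the symmetric group.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the second fundamental theorem of invariant theory for the orthosymplectic supergroup $\OSp(V)$, where $V$ has superdimension $(m|2n)$. Each Brauer diagram $D$ from $2d$ to $0$ defines an invariant functional $\kappa_D$ on $V^{\ot 2d}$, and by the first fundamental theorem \cite{LZ1,DLZ} these functionals span the invariants. The second fundamental theorem, due to Lehrer and Zhang \cite[Theorem 5.4]{LZ2}, gives the linear relations among them. It states that the kernel of $D\mapsto\kappa_D$ is $D_0I(m,n)$, where $D_0$ is the diagram with $d$ adjacent arcs, and $I(m,n)$ is the ideal of the group algebra of $\Sym_{2d}$ belonging to the partitions which contain an $(m+1)\times(2n+1)$ rectangle. We shall prove this in full, both over $\C$ and over the Grassmann algebra (Theorem \ref{thm:main}).

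The proof in \cite{LZ2} follows an idea of Atiyah, Bott and Patodi \cite[Appendix 1]{ABP}. It extends each orthosymplectic invariant to a $\GL(V)$-invariant polynomial function of a variable form. That this is possible is the hard step in the first fundamental theorem, proved over the Grassmann algebra in \cite{LZ1} and with superschemes in \cite{DLZ}. The extension is then identified using a spanning theorem for symmetric powers over the Grassmann algebra. Coulembier \cite{Co} later described the kernel by classifying the tensor ideals of Deligne's category, using the decomposition multiplicities of the Brauer algebras. Y.~Zhang \cite{Zh} took the theorem as a starting point and found a basis of the kernel. Relations among scalar products in supersymmetric algebras had been studied earlier by Sergeev \cite{S2}.

From \cite{LZ2} we keep the plan of reducing to the general linear case, and the use of the symmetriser $e(C)$ to conclude. Our contribution is the reduction itself. The form is a tensor $c\in V\ot V$, and a relation among the $\kappa_D$ is given by an element of $\C\Sym_{2d}$ which kills $c^{\ot d}$. Such an element also kills everything obtained from $c^{\ot d}$ by applying $\gl(V)$. A one-paragraph induction (Proposition \ref{prop:cyclic}) shows that this includes every tensor fixed by the stabiliser of $D_0$, and the theorem follows at once. The induction takes the place of all the geometry above.

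In the remainder of this Introduction we fix notation. Section \ref{s:gl} contains the general linear case, with a proof, and Section \ref{s:inv} defines the functionals $\kappa_D$. The theorem is proved in Section \ref{s:sft}, and specialised to the classical groups in Section \ref{s:classical}.

\subsection{Superspaces}
Throughout, $V=V_{\bar0}\oplus V_{\bar1}$ is a complex superspace with a homogeneous basis $e_1,\dots,e_{m+2n}$, whose first $m$ members are even and whose last $2n$ members are odd. The parity of a homogeneous vector or linear map is denoted by $[\,\cdot\,]$. We write $T^r(V)=V^{\ot r}$, and call the tensors $e_{a_1}\ot\dots\ot e_{a_r}$ \emph{monomials}. The graded flip of $V\ot V$ is
\[
\tau(v\ot w)=(-1)^{[v][w]}w\ot v.
\]

\subsection{The form and its supergroup}
Fix a non-degenerate bilinear form $(-,-)$ on $V$. It is assumed to be even, so that $(V_{\bar0},V_{\bar1})=0$, and supersymmetric, so that $(v,w)=(-1)^{[v][w]}(w,v)$.

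Let $\La$ be the Grassmann algebra on countably many generators. The form and the flip extend $\La$-linearly to $V_\La=V\ot\La$, and $\OSp(V)$ is the group of even $\La$-linear automorphisms of $V_\La$ which preserve the form. (In \cite{LZ2}, our $V$ and $V_\La$ are called $V_\C$ and $V$.) Since the theorem concerns the kernel of an explicit linear map, the group will play no part in the proof, and $\La$ will enter only as an extension of scalars.

\section{Invariant theory for $\gl(V)$}\label{s:gl}

The form is not used in this section.

\subsection{Two commuting actions}
The symmetric group $\Sym_r$ acts on $T^r(V)$, with the transposition $(i,i+1)$ acting as $\tau$ on the factors $i$ and $i+1$. This gives a homomorphism
\[
\varpi_r:\C\Sym_r\lr\End(T^r(V)),
\]
and we abbreviate $\varpi_r(x)v$ to $xv$.

Let $\langle-,-\rangle$ be the symmetric bilinear form on $T^r(V)$ for which the monomials are orthonormal. For $x=\sum x_\pi\pi\in\C\Sym_r$, put $x^*=\sum x_\pi\pi^{-1}$. A permutation permutes the monomials up to sign, so it preserves $\langle-,-\rangle$. Therefore
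\begin{equation}\label{eq:adj}
\langle w,xv\rangle=\langle x^*w,v\rangle\qquad(v,w\in T^r(V)).
\end{equation}

The Lie superalgebra $\gl(V)=\End(V)$ acts on the tensor powers of $V$ by the Leibniz rule. That is, $X.1=0$, $X.v=Xv$ for $v\in V$, and
\begin{equation}\label{eq:leibniz}
X.(t\ot t')=(X.t)\ot t'+(-1)^{[X][t]}\,t\ot(X.t')
\end{equation}
for homogeneous $X\in\gl(V)$ and homogeneous tensors $t,t'$. On $V\ot V$, therefore,
\begin{equation}\label{eq:two}
X\ \text{ acts as }\ (X\ot\id)+\tau(X\ot\id)\tau.
\end{equation}
This operator commutes with $\tau$. As $\tau$ preserves parity, \eqref{eq:leibniz} now shows that the actions of $\gl(V)$ and $\Sym_r$ on $T^r(V)$ commute.

\subsection{The second fundamental theorem for $\gl(V)$}
For a partition $\mu$ of $r$, let $S^\mu$ be the corresponding simple $\C\Sym_r$-module and $I(\mu)$ the corresponding minimal two-sided ideal. By Maschke's theorem, the annihilator of a $\C\Sym_r$-module is the sum of those $I(\mu)$ for which $S^\mu$ does not occur in it.

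We shall use Pieri's rule \cite[I, (5.16), (5.17), (7.3)]{M} in the following form. The module induced to $\Sym_{p+q}$ from the product of $S^\nu$ and the trivial (resp.\ sign) representation of $\Sym_q$, where $|\nu|=p$, is the sum of the $S^\mu$ such that $\mu$ is obtained from $\nu$ by adding a horizontal (resp.\ vertical) strip of $q$ boxes. Here a horizontal strip has at most one box in each column, and a vertical strip at most one in each row.

\begin{definition}
Let $I(m,n)\subseteq\C\Sym_r$ be the sum of the $I(\mu)$ over the partitions $\mu$ of $r$ which contain a rectangle with $m+1$ rows and $2n+1$ columns, that is, which satisfy $\mu_{m+1}>2n$.
\end{definition}

The next result is due to Sergeev \cite{S1} and to Berele and Regev \cite{BR}. We include the standard argument.

\begin{theorem}\label{thm:hook}
The kernel of $\varpi_r$ is $I(m,n)$.
\end{theorem}

\begin{proof}
Group the monomials according to the number $r_a$ of times that each $e_a$ occurs. This expresses $T^r(V)$ as a direct sum of modules induced from the subgroups $\Sym_{r_1}\times\dots\times\Sym_{r_{m+2n}}$, where the first $m$ factors act trivially and the last $2n$ act by the sign. By Pieri's rule, $S^\mu$ occurs in $T^r(V)$ if and only if $\mu$ can be built from the empty partition by adding $m$ horizontal strips and then $2n$ vertical strips, empty strips being allowed.

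In such a construction the horizontal strips do not reach row $m+1$, and each vertical strip adds at most one box to it. Hence $\mu_{m+1}\le 2n$. Conversely, if $\mu_{m+1}\le 2n$, we may add the first $m$ rows of $\mu$ one at a time, and then what is left of its first $2n$ columns, one at a time.
\end{proof}

\section{The invariants of the orthosymplectic supergroup}\label{s:inv}

\subsection{The form as a tensor}
Define
\[
c=\sum_{a,b}(e_a,e_b)\,e_a\ot e_b\in V\ot V.
\]
Because the form is even and supersymmetric, $c$ is even and $\tau c=c$. Further, $\langle c,v\ot w\rangle=(v,w)$, and so
\begin{equation}\label{eq:cd}
\langle c^{\ot d},v_1\ot\dots\ot v_{2d}\rangle=(v_1,v_2)(v_3,v_4)\cdots(v_{2d-1},v_{2d}).
\end{equation}
Non-degeneracy enters the proof only through the following observation.

\begin{lemma}\label{lem:tangent}
For each homogeneous $u\in V\ot V$ there is a homogeneous $X\in\gl(V)$ such that $X.c=u+\tau u$.
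\end{lemma}

\begin{proof}
By non-degeneracy, $c=\sum_a e_a\ot e'_a$, where $(e'_a)$ is a basis of $V$ with $[e'_a]=[e_a]$. Write $u=\sum_a w_a\ot e'_a$, and define $X$ by $Xe_a=w_a$. Then $X$ has parity $[u]$, and $(X\ot\id)c=u$. Now use \eqref{eq:two} and $\tau c=c$.
\end{proof}

\subsection{Brauer diagrams}
A Brauer diagram from $2d$ to $0$ is a partition of $\{1,\dots,2d\}$ into pairs. Let $B_{2d}^0$ be the complex vector space with these diagrams as basis. The group $\Sym_{2d}$ permutes the diagrams transitively on the right: the pairs of $D\pi$ are the inverse images under $\pi$ of the pairs of $D$.

\begin{definition}
Let $D_0$ be the diagram with pairs $\{1,2\},\dots,\{2d-1,2d\}$. Let $C\subseteq\Sym_{2d}$ be its stabiliser, and put $e(C)=|C|^{-1}\sum_{\sigma\in C}\sigma$.
\end{definition}

Evidently $D_0e(C)=D_0$, $e(C)^*=e(C)$, and $e(C)\sigma=e(C)$ for $\sigma\in C$. The group $C$ is generated by the permutations $(2i-1,2i)$ and $(2i-1,2i+1)(2i,2i+2)$. Consider a tensor $u_1\ot\dots\ot u_d$ with homogeneous $u_i\in V\ot V$. A generator of the first kind replaces $u_i$ by $\tau u_i$. One of the second kind interchanges $u_i$ and $u_{i+1}$, with the sign $(-1)^{[u_i][u_{i+1}]}$. In particular $C$ fixes $c^{\ot d}$, so by \eqref{eq:adj} the following definition makes sense.

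\begin{definition}\label{def:kappa}
For a diagram $D=D_0\pi$, define $\kappa_D\in T^{2d}(V)^*$ by $\kappa_D(v)=\langle c^{\ot d},\pi v\rangle$. Let $\kappa:B_{2d}^0\lr T^{2d}(V)^*$ be the linear map with $\kappa(D)=\kappa_D$. Each $\kappa_D$ extends to a $\La$-linear functional on $T^{2d}(V_\La)=T^{2d}(V)\ot\La$, and $\kappa_\La$ denotes the resulting $\La$-linear map on $B_{2d}^0\ot\La$.
\end{definition}

By \eqref{eq:cd}, these are the functionals $\kappa_D$ of \cite{LZ2}, and $\kappa_\La$ is the map called $\kappa$ there. Every element of $B_{2d}^0$ has the form $D_0x$ with $x\in\C\Sym_{2d}$, and
\begin{equation}\label{eq:kappa}
\kappa(D_0x)(v)=\langle c^{\ot d},xv\rangle=\langle x^*c^{\ot d},v\rangle.
\end{equation}

\section{The second fundamental theorem for $\OSp(V)$}\label{s:sft}

\subsection{A cyclic vector}
The whole of the reduction to $\gl(V)$ is contained in the next statement.

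\begin{proposition}\label{prop:cyclic}
Let $M$ be a subspace of $T^{2d}(V)$ which is stable under $\gl(V)$ and contains $c^{\ot d}$. Then $M$ contains $e(C)T^{2d}(V)$.
\end{proposition}

\begin{proof}
We show by induction on $k=0,1,\dots,d$ that
\begin{equation}\label{eq:ind}
e(C)\big(t\ot c^{\ot(d-k)}\big)\in M\qquad\text{for all }t\in T^{2k}(V).
\end{equation}
The case $k=0$ holds because $e(C)c^{\ot d}=c^{\ot d}$, and the case $k=d$ is the Proposition. Assume \eqref{eq:ind} for some $k<d$, and put $p=d-k$. Take homogeneous $t\in T^{2k}(V)$ and $u\in V\ot V$, and choose $X$ as in Lemma \ref{lem:tangent}. Since $c$ is even, the Leibniz rule gives
\[
X.(t\ot c^{\ot p})=(X.t)\ot c^{\ot p}+(-1)^{[X][t]}\sum_{j=0}^{p-1}t\ot c^{\ot j}\ot(u+\tau u)\ot c^{\ot(p-1-j)}.
\]
The sum consists of $2p$ tensors, each of which is the image of $t\ot u\ot c^{\ot(p-1)}$ under an element of $C$; no signs arise, again because $c$ is even. Applying $e(C)$, which commutes with $X$, we obtain
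\begin{multline*}
X.\big(e(C)(t\ot c^{\ot p})\big)-e(C)\big((X.t)\ot c^{\ot p}\big)\\
=(-1)^{[X][t]}\,2p\;e(C)\big(t\ot u\ot c^{\ot(p-1)}\big).
\end{multline*}
Both terms on the left lie in $M$, by \eqref{eq:ind} and the stability of $M$. As $2p\ne0$ and the tensors $t\ot u$ span $T^{2k+2}(V)$, this proves \eqref{eq:ind} for $k+1$.
\end{proof}

\subsection{The main theorem}
We can now prove the theorem of Lehrer and Zhang. Here $I(m,n)$ is taken in $\C\Sym_{2d}$, and $I(m,n)\ot\La$ is the corresponding ideal of $\La\Sym_{2d}$.

\begin{theorem}\label{thm:main}
For all $m$, $n$ and $d$,
\[
\Ker(\kappa)=D_0I(m,n)\qquad\text{and}\qquad\Ker(\kappa_\La)=D_0\big(I(m,n)\ot\La\big).
\]
\end{theorem}

\begin{proof}
If $x\in I(m,n)$, then $x$ acts as zero on $T^{2d}(V)$ by Theorem \ref{thm:hook}, and so $\kappa(D_0x)=0$ by \eqref{eq:kappa}.

Conversely, suppose that $\kappa(D_0x)=0$, and let $M$ be the kernel of $x^*$ on $T^{2d}(V)$. Then $M$ contains $c^{\ot d}$ by \eqref{eq:kappa}, and $M$ is stable under $\gl(V)$ because $x^*$ commutes with $\gl(V)$. By Proposition \ref{prop:cyclic}, $x^*e(C)$ acts as zero on $T^{2d}(V)$. By \eqref{eq:adj}, so does its transpose $e(C)x$. Hence $e(C)x\in I(m,n)$ by Theorem \ref{thm:hook}, and
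\[
D_0x=D_0e(C)x\in D_0I(m,n).
\]

Finally, $\kappa_\La=\kappa\ot\id_\La$, and tensoring with $\La$ over $\C$ is exact. Thus $\Ker(\kappa_\La)=\Ker(\kappa)\ot\La$, which is the second assertion.
\end{proof}

\begin{remark}
Proposition \ref{prop:cyclic} is an infinitesimal counterpart of the spanning theorem \cite[Corollary 4.7]{LZ2}, and of the fact that the non-degenerate forms make up an open $\GL(V)$-orbit \cite[\S3.1]{DLZ}. Lemma \ref{lem:tangent} is the tangent space version of that fact, and the induction is an algebraic form of the familiar principle that a polynomial is determined by its derivatives at one point. Odd directions are treated exactly like even ones, which is why no Grassmann variables are needed.
\end{remark}

\subsection{Interpretation in the Brauer algebra}
We recall how the other forms of the theorem follow. Let $\eta:B_d(m-2n)\lr\End(T^d(V))$ be the action of the Brauer algebra. Bending $d$ strings upwards gives a linear isomorphism $\bU:B_{2d}^0\lr B_d(m-2n)$. The same operation on tensors is an isomorphism $T^{2d}(V)^*\lr\End(T^d(V))$ which carries $\kappa(b)$ to $\eta(\bU(b))$; see \cite[\S3.1]{Zh}. Hence
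\[
\Ker(\eta)=\bU(D_0I(m,n)),
\]
as in \cite[Corollary 5.8]{LZ2}. The bound in the next statement was conjectured in \cite{LZ2}. Both the statement and its deduction from the main theorem are due to Y.~Zhang \cite{Zh}.

\begin{corollary}
The $\Sym_{2d}$-module $\Ker(\kappa)$ is the direct sum of the $S^{2\la}$ over the partitions $\la$ of $d$ with $\la_{m+1}>n$. In particular, $\kappa$ and $\eta$ are injective if and only if $d<(m+1)(n+1)$.
\end{corollary}

\begin{proof}
The permutation module $B_{2d}^0$ is the direct sum of the $S^{2\la}$, where $\la$ runs over the partitions of $d$ and $2\la=(2\la_1,2\la_2,\dots)$ \cite[VII, (2.4)]{M}. Since $I(m,n)$ is a two-sided ideal, $D_0I(m,n)=B_{2d}^0I(m,n)$, and this is the sum of the summands with $2\la_{m+1}>2n$. Such a $\la$ exists precisely when $d\ge(m+1)(n+1)$.
\end{proof}

\section{The orthogonal and symplectic groups}\label{s:classical}

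The proof applies unchanged when $V$ is purely even or purely odd, and then it gives the classical relations, as in \cite[\S6]{LZ2}. For $S\subseteq\{1,\dots,2d\}$, let $\Sym(S)$ be the group of permutations which fix every point outside $S$, and let $\ve$ be the sign character.

\begin{corollary}
Let $D$ range over the diagrams from $2d$ to $0$, and $S$ over the subsets of $\{1,\dots,2d\}$.
\begin{enumerate}
\item For ${\rm O}(m,\C)$, that is when $n=0$, the kernel of $\kappa$ is spanned by the elements $\sum_{\sigma\in\Sym(S)}\ve(\sigma)D\sigma$ with $|S|=m+1$.
\item For $\Sp(2n,\C)$, that is when $m=0$, the kernel of $\kappa$ is spanned by the elements $\sum_{\sigma\in\Sym(S)}D\sigma$ with $|S|=2n+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), put $\alpha_S=\sum_{\sigma\in\Sym(S)}\ve(\sigma)\sigma$, where $|S|=m+1$. By Pieri's rule and Frobenius reciprocity, $\alpha_S$ acts non-trivially on $S^\mu$ if and only if $\mu$ contains a column of length $m+1$. Hence the $\alpha_S$ generate $I(m,0)$ as a two-sided ideal. They are permuted by conjugation, so they also generate it as a left ideal, and $D_0I(m,0)$ is spanned by the $D\alpha_S$. Now apply Theorem \ref{thm:main}. The proof of (2) is the same, with symmetrisers and a row of length $2n+1$.
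\end{proof}

\end{document}
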